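\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\VA}{\mathsf{VA}}
\newcommand{\Ri}{\mathsf{R}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}

\newlist{thmlist}{enumerate}{1}
\setlist[thmlist]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Elementary Proofs for Valence Automata]{Elementary Proofs of Context-Freeness and Semilinearity for Valence Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A valence automaton multiplies elements of a monoid along its computation and
may accept only if the product is the identity. Buckheister and Zetzsche
determined the graph products of monoids over which such automata accept only
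context-free languages. Their proof relies on the Muller--Schupp theorem, on the
classification of virtually free graph products, and on amalgamated products of
monoids.

We give a direct proof that needs none of these. The conditions are shown to be
necessary by inspecting one node of a derivation tree, and sufficient by storing
a finite group in the state. We also give short proofs of the two semilinearity
theorems of the same paper, which concern graph products of copies of the
bicyclic monoid and the integers, and torsion groups.
\end{abstract}

\maketitle

\section{Introduction}
Pushdown stacks and several kinds of counters can be described by monoids: each
storage operation is an element, and a sequence of operations is admissible if
its product is the identity. Finite automata with such a storage are called
valence automata. Graph products build new storage mechanisms from given ones,
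with a graph specifying which of them commute.

Buckheister and Zetzsche~\cite{BZ} proved three theorems on the languages of
valence automata (see also the dissertation~\cite{ZThesis}). The main one, which
extends a result of Lohrey and S\'enizergues~\cite{LSen} from groups to monoids,
says when a graph product yields only context-free languages. The other two
concern semilinearity. We reprove all three in full generality.

First, we prove the characterization of context-freeness
(Theorem~\ref{thm:cf}). The deepest point is that the graph must be chordal.
In~\cite{BZ}, this is deduced from the classification in~\cite{LSen} and from
the theorem that context-free groups are virtually free~\cite{MS,Dunwoody}. Even
the simplified proof of the latter by Diekert and Wei\ss~\cite{DW} requires
structure trees and Bass--Serre theory. We show instead, by a short induction,
that the spheres in a graph product over a cycle are connected, and that this is
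incompatible with a grammar in Chomsky normal form. The same observation about
grammars handles direct products, for which \cite{BZ} uses either virtual
freeness or Ogden's lemma. For the converse, \cite{BZ} invokes an embedding
theorem and a normal form theorem for amalgamated products of monoids. We only
need ordinary free products. Beyond basic facts on context-free grammars, the
one result we quote is that a chordal graph has a vertex whose neighbors form a
clique.

Second, we prove the characterization of semilinearity for graph products of
copies of the bicyclic monoid and the integers (Theorem~\ref{thm:sl}). The
necessity proof in~\cite{BZ} combines a non-semilinear Petri net language, the
Chomsky--Sch\"utzenberger theorem, and an undecidability theorem of Lohrey and
Steinberg~\cite{LSt}. Later work obtains non-semilinearity from subgroup
distortion in the case of groups~\cite{GKS}, or shows that certain graphs yield
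all recursively enumerable languages~\cite{ZEmpt}. We write down two automata
that double a number. The sufficiency proof follows~\cite{LSt,BZ}.

Third, we show that torsion groups yield only semilinear languages
(Theorem~\ref{thm:torsion}). As in~\cite{BZ}, we insert powers of cycles and
apply Dickson's lemma. By comparing two computations directly, we avoid
decomposing each of them into a short computation and inserted loops.

\section{Basic notions}
Submonoids contain the identity, and a \emph{unit} is an element with a two-sided
inverse. For a monoid $M$, let
\[ \Ri(M)=\{a\mid \exists b: ab=1\},\qquad \J(M)=\{a\mid \exists b,c: bac=1\}. \]
We call $M$ an \emph{FRI-monoid} if $\Ri(N)$ is finite for every finitely
generated submonoid $N$. A subset $X\subseteq M$ is also used as a set of
symbols. A word $w\in X^*$ then has a length $|w|$ and a \emph{value}
$[w]\in M$. For finite $X$, the set $\{w\in X^*\mid [w]=1\}$ is the
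\emph{identity language} of $X$.

A \emph{valence automaton over $M$} has a finite state set $Q$, an initial state
$q_0$, a set $F$ of final states, and a finite set $\Delta$ of transitions
$(p,w,m,q)$. Such a transition leads from $p$ to $q$, reads the word $w$, and has
the \emph{label} $m\in M$. A \emph{computation} is a path of transitions. Its
\emph{value} is the product of its labels, and it is \emph{valid} if its value is
$1$. The automaton accepts the words read by valid computations from $q_0$ to
$F$. The class $\VA(M)$ of languages so accepted contains all identity languages.
By subdividing transitions, we may assume that the labels lie in any given
generating set of $M$ that contains $1$.

The \emph{Parikh image} $\Psi(w)$ of a word counts the occurrences of each
symbol. A subset of $\N^d$ is \emph{semilinear} if it is a finite union of
translates of finitely generated submonoids, and a language is semilinear if its
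Parikh image is. We call $M$ \emph{context-free} or \emph{semilinear} if all
languages in $\VA(M)$ are. Both properties pass to submonoids. For the results on
semilinearity, we use the following classical facts. Context-free languages are
semilinear, and every semilinear set is the Parikh image of a regular
language~\cite{Parikh}. Semilinear sets are closed under intersections and images
under morphisms~\cite{GS}. Every subset of $\N^d$ has finitely many minimal
elements~\cite{Dickson}.

Graphs are finite, and $N(v)$ is the set of vertices other than $v$ that are
adjacent to $v$. A loop-free graph is \emph{chordal} if it has no induced cycle
of length at least four. Every nonempty chordal graph has a vertex $v$ such that
$N(v)$ is a clique~\cite{Dirac}.

Let $\Gamma=(V,E)$ be loop-free and let $M_v$ be a monoid for each $v\in V$. The
\emph{graph product} $M$ is the quotient of the free product of the $M_v$ by the
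relations $xy=yx$ for $x\in M_u$, $y\in M_v$, $\{u,v\}\in E$. For $U\subseteq V$,
let $M|_U$ be the graph product over the subgraph induced by $U$. Sending all
other factors to $1$ defines the \emph{projection} $M\to M|_U$. It is left
inverse to the natural morphism $M|_U\to M$, so $M|_U$ is a submonoid of $M$.

A \emph{letter of type $v$} is an element of $M_v\setminus\{1\}$. The vertex $v$
is \emph{blocked} in a word $p$ of letters if $p$ has a suffix $xs$ in which $x$
is a letter of type $v$ and all letters of $s$ have types in $N(v)$. A word is
\emph{reduced} if it has no prefix $px$ such that the type of the letter $x$ is
blocked in $p$.

\section{Auxiliary Results}
The first lemma is part of the normal form theorem for graph products
(\cite{Green}; see \cite[Theorem~1.1]{FK} for monoids). For completeness, we
prove it by van der Waerden's method of acting on reduced words.

\begin{lemma}\label{lem:reduced}
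In a graph product, a word is reduced if and only if no shorter word has the same
value.
\end{lemma}
\begin{proof}
If the type of $x$ is blocked in $p$, then $px$ can be shortened by moving $x$ to
the left and multiplying it with an earlier letter of its type.

For the converse, call it a \emph{swap} to exchange two consecutive letters of
adjacent types. Swaps affect neither reducedness nor which vertices are blocked.
Let $T$ be the set of reduced words modulo swaps, and fix $v$. The elements of
$T$ correspond bijectively to the expressions $tx$, where $t\in T$, $v$ is not
blocked in $t$, and $x\in M_v$, with $1$ read as the empty word. Indeed, $x$ is
the last letter of type $v$ if $v$ is blocked, and $1$ otherwise. Hence
$(tx)\cdot m=t(xm)$ defines an action of $M_v$ on $T$.

If $u$ and $v$ are adjacent, appending a letter of one of these types does not
affect whether the other is blocked. So every element of $T$ can be written as
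$txy$ with $x\in M_u$, $y\in M_v$, and neither vertex blocked in $t$. Here $M_u$
acts on $x$ and $M_v$ acts on $y$. The two actions commute, so the graph product
acts on $T$. The value of a reduced word $w$ sends the empty word to $w$, while
the action of a letter increases the length by at most one. Thus every word with
this value has length at least $|w|$.
\end{proof}

In particular, a nonempty reduced word never has value $1$. Since every element
is the value of a reduced word, this gives the following.

\begin{corollary}\label{cor:sub}
Let $M'_v$ be a submonoid of $M_v$ for each $v$. A product of elements of the
$M'_v$ equals $1$ in the graph product of the $M'_v$ if and only if it does in
the graph product of the $M_v$.
\end{corollary}

Next we record what is needed about FRI-monoids. These facts are well known;
compare \cite[Section~3]{BZ}.

\begin{lemma}\label{lem:fri}
Let $M$ be a monoid.
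\begin{thmlist}
\item If $M$ is an FRI-monoid, then $\J(M)$ is its group of units, and every
finitely generated subgroup of $\J(M)$ is finite.
\item Otherwise, there is a finite $X\subseteq M\setminus\{1\}$ such that for
every $k$ there are $r,s\in X^*$ with $[rs]=1$, but $[ry]\ne1$ and $[ys]\ne1$ for
all $y\in X^*$ with $|y|\le k$.
\end{thmlist}
\end{lemma}
\begin{proof}
(1) Let $ab=1$. The powers of $a$ are right invertible in the submonoid generated
by $a$ and $b$, so $a^m=a^n$ for some $m>n$. Multiplying by $b^n$ gives
$a^{m-n}=1$. Thus right invertible elements are units. If $bac=1$, then $b$ is
therefore a unit, so $acb=1$ and $a$ is a unit. A finitely generated subgroup $H$
is finitely generated as a monoid, so $H=\Ri(H)$ is finite.

(2) Let $X$ be a finite set generating a submonoid $N$ with $\Ri(N)$ infinite.
There are only finitely many words of length at most $k$. So it suffices to find
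$a_n,b_n\in N$ with $a_nb_n=1$ for $n\in\N$ such that no two of the $a_n$ share a
right inverse and no two of the $b_n$ share a left inverse. If $\Ri(N)$ consists
of units of $N$, take distinct units $a_n$ and their inverses. Otherwise, there
are non-units $a,b$ of $N$ with $ab=1$, and we take $a_n=a^n$ and $b_n=b^n$.
Indeed, $a^mc=a^nc=1$ with $m>n$ would imply $a^{m-n}=1$, and symmetrically
for~$b$.
\end{proof}

The following closure property serves both characterizations. It is the
amalgamation-free case of a result in~\cite{BZ}, and the last step of the proof
is due to van Leeuwen~\cite{vL}.

\begin{lemma}\label{lem:free}
If $M_0$ and $M_1$ are both context-free, or both semilinear, then so is
$M_0*M_1$.
\end{lemma}
\begin{proof}
Take a valence automaton with labels in $M_0\cup M_1$. For all states $p,q$, add
a new input symbol $Z_{pq}$ and the transition $(p,Z_{pq},1,q)$. Let
$L^i_{pq}\in\VA(M_i)$ be the set of words read by valid computations from $p$ to
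$q$ whose labels all lie in $M_i$. Consider the (possibly infinitely many)
productions $Z_{pq}\to w$ with $w\in L^0_{pq}\cup L^1_{pq}$. We claim that
$Z_{pq}$ derives exactly the words read by valid computations from $p$ to $q$.

Applying a production replaces a transition labeled $1$ by a valid computation,
which proves one inclusion. Conversely, cut a valid computation into as few
blocks as possible, each with labels in a single $M_i$. If there is at most one
block, one production suffices. Otherwise the blocks alternate between $M_0$ and
$M_1$, so one of them is valid by Lemma~\ref{lem:reduced}. Replace it by the new
transition with the same endpoints. This undoes one derivation step. As the new
transition can join a neighboring block, the claim follows by induction on the
number of blocks.

The original language thus consists of the terminal words derivable from the
$Z_{q_0q}$ with $q\in F$. If the $L^i_{pq}$ are context-free, inserting grammars
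for them yields a context-free grammar. If they are semilinear, first replace
them by regular languages with the same Parikh images. This preserves the Parikh
image of the generated language and makes that language context-free, hence
semilinear.
\end{proof}

\section{Context-Freeness}
We begin with the lemma behind sufficiency: if the neighbors of a vertex generate
a finite group, the edges at this vertex can be deleted. The semidirect product
in the proof is familiar from amalgams of groups over retracts~\cite{BE}, and the
automaton performs Reidemeister--Schreier rewriting.

\begin{lemma}\label{lem:detach}
Let $M$ be a graph product and $v$ a vertex such that $H=M|_{N(v)}$ is a finite
group. Then $\VA(M)\subseteq\VA(M'*M_v)$, where $M'=M|_{V\setminus\{v\}}$.
\end{lemma}
\begin{proof}
Let $\rho\colon M\to H$ be the projection, $K=\{m\in M'\mid\rho(m)=1\}$, and
$P=K*M_v$. Let $H$ act on $P$ by conjugation on $K$ and trivially on $M_v$, and
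form the monoid $P\rtimes H$ with product $(x,g)(y,h)=(x\,g(y),gh)$. The maps
\[ m\mapsto(m\rho(m)^{-1},\rho(m))\quad(m\in M'),\qquad
   x\mapsto(x,1)\quad(x\in M_v) \]
are morphisms into $P\rtimes H$. The image $(1,h)$ of $h\in H$ commutes with the
image of $M_v$, so they combine to a morphism $M\to P\rtimes H$. Its composition
with the natural morphisms $P\to M'*M_v\to M$ is $x\mapsto(x,1)$, which is
injective. Hence a product of elements of $K\cup M_v$ equals $1$ in $M$ if and
only if it does in $M'*M_v$.

It remains to move all labels into $K\cup M_v$. Given an automaton with labels in
$M'\cup M_v$, use the states $Q\times H$, the initial state $(q_0,1)$, and the
final states $F\times\{1\}$. For each transition $(p,w,m,q)$ and each $g\in H$,
include
\[ \bigl((p,g),\;w,\;gmh^{-1},\;(q,h)\bigr),\qquad\text{where }h=g\rho(m). \]
The new label lies in $K$ if $m\in M'$, and equals $m$ if $m\in M_v$. A
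computation from $q_0$ to $q$ with value $m$ corresponds to one from $(q_0,1)$ to
$(q,\rho(m))$, whose labels telescope in $M$ to $m\rho(m)^{-1}$. So the accepted
language is unchanged.
\end{proof}

For necessity, we use a single property of context-free languages. It is one step
of the triangulation argument of Muller and Schupp~\cite{MS}. An occurrence of
$y$ in a word $xyz\in W$ is \emph{$k$-replaceable} if $xy'z\in W$ for some $y'$
with $|y'|\le k$.

\begin{lemma}\label{lem:cut}
For each context-free language $W$, there is a $k$ with the following property.
If $\alpha\beta\gamma\in W$ and $|\beta|\ge2$, we can write
$\alpha=\alpha_1\alpha_2$, $\beta=\beta_1\beta_2$, and $\gamma=\gamma_1\gamma_2$
so that each of the factors $\alpha_2\beta_1$, $\beta_2\gamma_1$, and
$\alpha_2\beta\gamma_1$ is $k$-replaceable.
\end{lemma}
\begin{proof}
Take a grammar in Chomsky normal form, and choose $k$ so that every productive
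nonterminal derives a terminal word of length at most $k$. In a derivation tree
of $\alpha\beta\gamma$, consider the lowest node whose yield includes all of
$\beta$. The three factors are the yields of its two children and of the node
itself.
\end{proof}

We apply this twice. The word in the first application is taken from~\cite{BZ}.

\begin{lemma}\label{lem:direct}
If neither $M_0$ nor $M_1$ is an FRI-monoid, then $M_0\times M_1$ is not
context-free.
\end{lemma}
\begin{proof}
Take $X_i\subseteq M_i$ from Lemma~\ref{lem:fri}(2), and suppose that the
identity language $W$ of $X_0\cup X_1\subseteq M_0\times M_1$ is context-free.
Take $k$ from Lemma~\ref{lem:cut} and then $r_i,s_i\in X_i^*$ from
Lemma~\ref{lem:fri}(2); these words are longer than $k$. Apply
Lemma~\ref{lem:cut} to $\alpha=r_0$, $\beta=r_1s_0$, $\gamma=s_1$.

If $|\beta_1|\ge|r_1|$, replacing $\alpha_2\beta_1$ gives
$\alpha_1y\beta_2s_1\in W$ with $|y|\le k$ and $\alpha_1,\beta_2\in X_0^*$.
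Projecting to $M_1$ yields a left inverse of $[s_1]$ of length at most $k$.
Otherwise, replacing $\beta_2\gamma_1$ gives $r_0\beta_1y\gamma_2\in W$ with
$|y|\le k$ and $\beta_1,\gamma_2\in X_1^*$. Projecting to $M_0$ yields a right
inverse of $[r_0]$ of length at most $k$. Both contradict the choice of the
words.
\end{proof}

The second application rests on the connectedness of spheres. This is a concrete
form of the known fact that the groups in question have one end (see
\cite{Varghese}); similar local arguments are used for right-angled Coxeter
groups~\cite{MRT}.

\begin{lemma}\label{lem:cycle}
A graph product $G$ of non-trivial finite groups over a cycle of length at least
four is not context-free.
\end{lemma}
\begin{proof}
Let $X$ be the finite set of all letters, let $\|g\|$ be the least length of a
word with value $g$, and let $S_n=\{g\mid\|g\|=n\}$. A \emph{successor} of
$g\in S_n$ is an element $gx\in S_{n+1}$ with $x\in X$. Make $S_n$ a graph by
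joining elements that have a common successor.

We claim that $S_n$ is connected. This is clear for $n=0$. Let $g\in S_n$ be the
value of the reduced word $p$. Any two distinct vertices blocked in $p$ are
adjacent, as one sees by comparing the last letters of these types. The unblocked
vertices therefore induce a connected subgraph of the cycle with at least two
vertices. By Lemma~\ref{lem:reduced}, the successors of $g$ are the $gx$ with $x$
of unblocked type. If $x$ and $y$ have adjacent unblocked types, then $pxy$ is
reduced, so $gxy=gyx$ is a common successor of $gx$ and $gy$. Hence all
successors of $g$ lie in one component of $S_{n+1}$. Neighbors in $S_n$ share a
successor and thus determine the same component. Since every element of $S_{n+1}$
is a successor, the claim follows by induction.

Suppose that the identity language of $X$ is context-free, and take $k$ from
Lemma~\ref{lem:cut}. Let $a,b$ be letters of distinct non-adjacent types, and put
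$\alpha=\gamma=(ab)^{k+1}$. All factors of $\gamma\alpha$ are reduced, so
$[\alpha]$ and $[\gamma]^{-1}$ are distinct elements of $S_{2k+2}$. Following a
path between them through the common successors, we obtain a word $\beta$ with
$|\beta|\ge2$, $[\alpha\beta\gamma]=1$, and
\[ \|[\alpha\beta']\|\ge 2k+2\quad\text{for every prefix $\beta'$ of $\beta$.} \]
Apply Lemma~\ref{lem:cut}. In a group, a $k$-replaceable factor $y$ satisfies
$\|[y]\|\le k$. The reduced word $\gamma_2\alpha_1$ has value
$[\alpha_2\beta\gamma_1]^{-1}$, so $|\alpha_1|\le k$. But then
$\|[\alpha\beta_1]\|\le|\alpha_1|+\|[\alpha_2\beta_1]\|\le 2k$, a contradiction.
\end{proof}

We can now prove the main theorem of~\cite{BZ}.

\begin{theorem}\label{thm:cf}
Let $M$ be the graph product of monoids $M_v$ over $\Gamma=(V,E)$, where
$\J(M_v)\ne\{1\}$ for all $v\in V$. Then $M$ is context-free if and only if
\begin{thmlist}
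\item every $M_v$ is context-free,
\item whenever $\{v,w\}\in E$, at least one of $M_v$, $M_w$ is an FRI-monoid,
\item whenever $M_v$ is not an FRI-monoid and $u,w\in N(v)$ are distinct vertices
such that $M_u$ and $M_w$ are FRI-monoids, we have $\{u,w\}\in E$, and
\item $\Gamma$ is chordal.
\end{thmlist}
\end{theorem}
\begin{proof}
Note that (2) and (3) together say that if $M_v$ is not an FRI-monoid, then
$N(v)$ is a clique of vertices carrying FRI-monoids.

Let $M$ be context-free. Then (1) is clear and (2) follows from
Lemma~\ref{lem:direct}. By Lemma~\ref{lem:fri}(1), each FRI-monoid $M_u$ has a
non-trivial finite group $G_u$ of units. If (3) fails, then $M$ has the submonoid
$M_v\times(M_u*M_w)$. For $a\in G_u\setminus\{1\}$ and $b\in G_w\setminus\{1\}$,
the unit $ab$ has infinite order by Lemma~\ref{lem:reduced}. So $M_u*M_w$ is not
an FRI-monoid, contradicting Lemma~\ref{lem:direct}. Finally, suppose there is an
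induced cycle of length at least four. Each of its vertices has two non-adjacent
neighbors and hence carries an FRI-monoid. By Corollary~\ref{cor:sub}, the graph
product of the $G_u$ over this cycle is context-free, contradicting
Lemma~\ref{lem:cycle}.

Conversely, assume (1)--(4) and take an automaton with labels in $\bigcup_vM_v$.
Projecting to $M_v$ shows that the labels from $M_v$ in a valid computation lie
in $\J(M_v)$, so we may delete all transitions with labels outside
$\bigcup_v\J(M_v)$. If $M_v$ is an FRI-monoid, the remaining labels from $M_v$
generate a finite group by Lemma~\ref{lem:fri}(1). By Corollary~\ref{cor:sub}, we
may replace $M_v$ by this group.

It therefore suffices to show that a graph product $M$ of context-free monoids
over a chordal graph is context-free, provided that each vertex not carrying a
finite group has as its neighborhood a clique of vertices that do. These
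hypotheses pass to induced subgraphs, and we use induction on $|V|$. If $V$ is
empty, $\VA(M)$ consists of regular languages. Otherwise there is a $v$ for which
$M|_{N(v)}$ is a finite group: take a vertex that does not carry a finite group
or, if there is none, a vertex whose neighborhood is a clique. By induction and
Lemma~\ref{lem:free}, $M|_{V\setminus\{v\}}*M_v$ is context-free. By
Lemma~\ref{lem:detach}, so is $M$.
\end{proof}

\section{Semilinearity}
In this section, graphs may have loops. Let $\M\Gamma$ be the graph product, over
the underlying loop-free graph, that has a copy of $\Z$ at each looped vertex and
a copy of the bicyclic monoid $\B$ at each unlooped one. We write $v$ and
$\bar v$ for the generators at the vertex $v$. Their defining relations are
$v\bar v=1$ and, if $v$ is looped, $\bar vv=1$. The \emph{$v$-sum} of a word is
the number of occurrences of $v$ minus that of $\bar v$. A word of value $1$ has
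$v$-sum zero, and if $v$ is unlooped, all its prefixes have nonnegative $v$-sum.

We first recall a standard fact (see~\cite{LSt,BZ}).

\begin{lemma}\label{lem:z}
If $M$ is semilinear, then so is $M\times\Z$.
\end{lemma}
\begin{proof}
Assume that the $\Z$-components of all labels lie in $\{-1,0,1\}$. Drop them, and
record each $1$ and $-1$ by reading a new symbol $+$ or $-$, respectively. The
resulting automaton over $M$ has a semilinear language. Intersect its Parikh
image with the set of vectors having equally many $+$ and $-$, and forget these
two coordinates.
\end{proof}

Call $L\subseteq x^*y^*$ \emph{exponential} if, for every $k$, the largest $\ell$
with $x^ky^\ell\in L$ exists and equals $2^k$. Such a language is not semilinear.
Indeed, in a semilinear representation of $\Psi(L)$, no generator could have the
form $(0,d)$ with $d>0$, so $\ell$ would be bounded by a linear function of $k$.
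Our first exponential language comes from weak doubling, as known from Petri
nets~\cite{HP}.

\begin{lemma}\label{lem:weak}
Let $b$ be an unlooped vertex that has an unlooped neighbor $c$, or two distinct
non-adjacent looped neighbors $a$ and $c$. Then $\VA(\M\Gamma)$ contains an
exponential language.
\end{lemma}
\begin{proof}
In the first case, put $a=\bar a=1$. Consider an automaton that reads $x^ky^\ell$
while multiplying an arbitrary word of the form
\[ b\;\prod_{i=1}^k\Bigl((\bar bc)^{m_i}(\bar cb^2)^{n_i}a\Bigr)\;
   \bar a^{j}\,\bar b^{\ell}. \]
Since $b^m(\bar bc)^m(\bar cb^2)^ma=ab^{2m}$, the choice $m_i=n_i=2^{i-1}$, $j=k$,
$\ell=2^k$ gives the value $1$.

Conversely, suppose the value is $1$. Let $s_i$ and $t_i$ be the $b$-sum and the
$c$-sum after $i$ factors of the product, so that $s_0=1$, $t_0=0$, and
$s_k=\ell$. Since $b$ is unlooped, $m_i\le s_{i-1}$. Moreover, $t_i\ge0$. In the
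first case, this holds because $c$ is unlooped. In the second, projecting to the
free group on $a,c$ gives $\prod_i(c^{m_i-n_i}a)=a^j$, which forces $m_i=n_i$ for
all $i$. Therefore $n_i\le t_{i-1}+m_i\le s_{i-1}+t_{i-1}$ and
\[ s_i+t_i=s_{i-1}+t_{i-1}+n_i\le2(s_{i-1}+t_{i-1}). \]
Hence $\ell\le2^k$.
\end{proof}

Let $P_4$ and $C_4$ be the path and the cycle on four vertices. The next proof
uses Aalbersberg and Hoogeboom's encoding of counters by partially commuting
letters~\cite{AH}, but only for a single doubling loop.

\begin{lemma}\label{lem:exact}
If the underlying loop-free graph of $\Gamma$ has an induced $P_4$ or $C_4$, then
$\VA(\M\Gamma)$ contains an exponential language.
\end{lemma}
\begin{proof}
Name the four vertices so that $a,b,c,d$ is a path and neither $\{a,c\}$ nor
$\{b,d\}$ is an edge. Consider the words
\[ r=\prod_{i=1}^k\bigl(a(bc)^{n_i}d\bigr)\;b^{\ell},\qquad
   s=b\;\prod_{i=1}^{j}\bigl(ad(cb^2)^{m_i}\bigr). \]
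Let $\bar s$ be the reversal of $s$ with all letters barred, so that
$[s\bar s]=1$. An automaton can read $x^ky^\ell$ while multiplying an arbitrary
word of the form $r\bar s$. We show that it accepts exactly the words
$x^ky^{2^k}$.

The commutations along the path give
\[ b^n\cdot ad(cb^2)^n=a(bc)^nd\cdot b^{2n}. \]
So for $j=k$, $m_i=n_i=2^{i-1}$, and $\ell=2^k$, we have $[r]=[s]$ and
$[r\bar s]=1$.

Conversely, let $[r\bar s]=1$. Erasing the other generators defines morphisms
from $\M\Gamma$ to the free groups on $\{a,c\}$ and on $\{b,d\}$. Under each,
$r$ and $s$ become positive words with the same value, hence identical words. The
first morphism yields $j=k$ and $m_i=n_i$. The second then yields
\[ b^{n_1}d\,b^{n_2}d\cdots b^{n_k}d\,b^\ell=b\,d\,b^{2n_1}\cdots d\,b^{2n_k}. \]
Comparing the exponents from left to right, we obtain $\ell=2^k$.
\end{proof}

\begin{theorem}\label{thm:sl}
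The monoid $\M\Gamma$ is semilinear if and only if
\begin{thmlist}
\item no two unlooped vertices are adjacent, no unlooped vertex has two distinct
non-adjacent looped neighbors, and
\item the underlying loop-free graph has no induced $P_4$ or $C_4$.
\end{thmlist}
\end{theorem}
\begin{proof}
The conditions are necessary by Lemmas~\ref{lem:weak} and~\ref{lem:exact}. For
sufficiency, we use induction on $|V|$. If $|V|\le1$, the storage is at most one
counter, so all accepted languages are context-free and hence semilinear. If
$\Gamma$ is disconnected, we apply Lemma~\ref{lem:free}.

Let $\Gamma$ be connected with $|V|\ge2$, and choose $v$ with $|N(v)|$ maximal.
Following Wolk~\cite{Wolk}, we observe that $v$ is adjacent to all other
vertices. Otherwise there is an induced path $v,u,w$, and by maximality $v$ has a
neighbor $t\ne u$ that is not adjacent to $u$. Then $t,v,u,w$ induce $P_4$ or
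$C_4$. If $v$ is unlooped, then by (1) the other vertices form a clique of looped
vertices, and we take one of them as $v$ instead. Now
$\M\Gamma\cong(\M\Gamma)|_{V\setminus\{v\}}\times\Z$, and Lemma~\ref{lem:z}
completes the induction.
\end{proof}

\subsection{Torsion groups}
A \emph{torsion group} is a group whose elements all have finite order. We regard
computations as words over $\Delta$, so that their Parikh images lie in
$\N^\Delta$.

\begin{theorem}\label{thm:torsion}
Every torsion group is semilinear.
\end{theorem}
\begin{proof}
Fix a valence automaton over the group, a set $S$ of states, and a final state
$q$. Let $P\subseteq\N^\Delta$ consist of the Parikh images of the valid
computations from $q_0$ to $q$ that visit exactly the states in $S$. The Parikh
image of the accepted language is the image, under a morphism, of the union of
these finitely many sets. So it suffices to show that $P$ is semilinear.

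Let $C\subseteq\N^\Delta$ be the submonoid generated by the Parikh images of the
finitely many simple cycles within $S$. Choose $k\ge1$ such that the $k$-th power
of each such cycle is valid. These powers can be inserted into any computation
that visits all of $S$, so $P+kC\subseteq P$, where $kC=\{kc\mid c\in C\}$.

Let $P_0$ consist of the elements of $P$ that are minimal among those elements of
$P$ with the same residue modulo $k$. By Dickson's lemma, $P_0$ is finite. For
$\mu\in P$, there is a $\nu\in P_0$ with $(\mu-\nu)/k\in\N^\Delta$. This vector
counts only transitions within $S$. Since $\mu$ and $\nu$ come from computations
with the same endpoints, it counts equally many transitions entering and leaving
each state. Removing simple cycles from it one at a time shows that it lies in
$C$. Hence $P=P_0+kC$, which is semilinear.
\end{proof}

\end{document}
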